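\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}

\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\cay}{Cay}
\DeclareMathOperator{\sym}{Sym}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\DCI}{DCI}
\DeclareMathOperator{\CI}{CI}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\ASL}{ASL}
\DeclareMathOperator{\AGL}{AGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\F}{\mathbb{F}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}

\title[The Cayley isomorphism property for coprime products]{The Cayley isomorphism property for coprime products of abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
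A finite group is a \emph{$\DCI$-group} if any two isomorphic Cayley digraphs over it are isomorphic via a group automorphism. We determine all abelian $\DCI$-groups whose order is not divisible by the fourth power of a prime, and we prove that $C_4\times C_p^n$ is a $\DCI$-group for all odd primes $p$ and all $n\leq 5$. We also show that $C_2^3\times C_3^3$ and $C_3^4\times C_7^4$ are not $\DCI$-groups. This disproves the conjecture of Kov\'acs and Muzychuk on direct products of $\DCI$-groups of coprime orders.
\end{abstract}

\maketitle

\section{Introduction}

A subset $S$ of a finite group $G$ determines the \emph{Cayley digraph} $\cay(G,S)$, whose arcs are the pairs $(g,sg)$ with $g\in G$ and $s\in S$. An automorphism of $G$ taking $S$ to $T$ is an isomorphism from $\cay(G,S)$ to $\cay(G,T)$. One calls $G$ a \emph{$\DCI$-group} if such an automorphism exists whenever the two digraphs are isomorphic. Over these groups, isomorphism testing reduces to a search in $\aut(G)$. The same requirement for Cayley digraphs with coloured arcs defines the \emph{$\CI^{(2)}$-groups}, and every $\CI^{(2)}$-group is a $\DCI$-group.

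The subject grew out of a question of \'Ad\'am~\cite{Adam} on cyclic groups, which was settled by Muzychuk~\cite{M1,M2}. Babai and Frankl~\cite{BF} asked for all $\DCI$-groups, and the current list of candidates is given by P\'alfy~\cite{Pal}. Let $\cE_c$ be the class of finite abelian groups in which each Sylow subgroup is elementary abelian or cyclic of order~$4$. All abelian $\DCI$-groups lie in $\cE_c$ (see~\cite[Theorem~1.1]{KM}). The group $C_p^n$ is a $\DCI$-group for $n\leq 5$~\cite{CLi,FK,HM}, and for odd $p$ the proofs in~\cite{FK,HM} establish the $\CI^{(2)}$-property. For large $n$ it is not a $\DCI$-group~\cite{M4,Som}.

Kov\'acs and Muzychuk~\cite{KM} conjectured that a direct product of $\DCI$-groups of coprime orders is a $\DCI$-group (see also~\cite[Conjecture~43]{Dob} and~\cite[Conjecture~1]{Pal}). Ryabov~\cite{Ry} confirmed this for $C_4\times C_p^2$. It is also known for $C_p^3\times C_q$~\cite{MS}, for $C_p^4\times C_q$~\cite{KR}, for $C_p^2\times C_q^2$ and $C_p^2\times C_n$ with $n$ square-free~\cite{K5}, and under arithmetic conditions on the primes involved~\cite{Dob}. Recently Wu, Qin, Yu, and Gao~\cite{WQYG} reduced the isomorphism problem over abelian groups of cube-free order to the Sylow subgroups, assuming that a certain permutation group has a chain of block systems with prime ratios. Our first result is a complete classification in a wider range, with no such assumption.

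\begin{theo}\label{main}
Let $G$ be an abelian group whose order is not divisible by the fourth power of a prime. Then $G$ is a $\DCI$-group if and only if $G\in\cE_c$ and $G$ has no subgroup $C_2^3\times C_p\times C_q\times C_r$, where $p,q,r$ are odd primes, not necessarily distinct.
\end{theo}

The second result allows a factor of arbitrary rank.

\begin{theo}\label{main2}
Let $Q\in\cE_c$ have order divisible neither by $8$ nor by the fourth power of a prime. Let $H$ be an abelian $\CI^{(2)}$-group of order coprime to $|Q|\cdot|\aut(Q)|$. Then $H\times Q$ is a $\CI^{(2)}$-group.
\end{theo}

Thus $C_4\times H$ is a $\CI^{(2)}$-group for every abelian $\CI^{(2)}$-group $H$ of odd order. In particular, for $1\leq n\leq 5$ the group $C_4\times C_p^n$ is a $\DCI$-group exactly when $p\neq2$. The case $n=2$ is the main theorem of~\cite{Ry}.

The exceptions in Theorem~\ref{main} come from the following statement.

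\begin{theo}\label{main3}
Let $p$ be a prime, and let $B_0,\ldots,B_p$ be abelian groups of order coprime to $p$, each having an automorphism of order $p$. Then $C_p^{p+1}\times B_0\times\cdots\times B_p$ is not a $\DCI$-group.
\end{theo}

The examples $C_2^3\times C_3^3$ and $C_3^4\times C_7^4$ show that the conjecture of Kov\'acs and Muzychuk is false, even for groups of odd order. They also show that neither restriction on $|Q|$ in Theorem~\ref{main2}, nor the coprimality with $|\aut(Q)|$, can be dropped. By Theorem~\ref{main} and~\cite{CLi,FK,KR}, every group from $\cE_c$ whose order is a product of at most five primes is a $\DCI$-group. So an abelian counterexample needs six prime factors, as in the first example. We do not classify all abelian $\DCI$-groups. In particular, for $p\geq5$ we do not know whether $Q$ may have a Sylow $p$-subgroup of rank between $4$ and~$p$.

We work with $S$-rings of minimal permutation groups, as in~\cite{HM,KM,K5,Ry}. Instead of listing these $S$-rings, we cover every basic set by pieces that split over the primes, and then construct an isomorphism for each prime separately. Comparing isomorphisms on sections is an idea from Muzychuk's work on circulants~\cite{M5}. The positive results depend on the classification of finite simple groups through a theorem of Li~\cite{Li}. The construction for Theorem~\ref{main3} follows the pattern of~\cite{M4,Som}: a nonlinear isomorphism is given explicitly, and a linear one is excluded by an inconsistent system of equations.

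Section~2 contains the background. Sections~3 and~4 describe the blocks and the basic sets of a minimal group, and Section~5 constructs the isomorphisms between Sylow subgroups. The case of a Sylow subgroup $C_2^3$ is treated in Section~6. Theorem~\ref{main3} is proved in Section~7, and the other two theorems in Section~8.

\medskip

\noindent{\bf Notation.}

Permutations act on the right, and $A_x$ is the stabilizer of a point $x$ in $A$.

The group induced by $A$ on a set or a section $V$ is written $A^V$.

The $2$-closure $A^{(2)}$ is the largest group having the same orbits as $A$ on ordered pairs.

The largest normal $p$-subgroup of $A$ is written $O_p(A)$.

The symbol $C_n$ stands for a cyclic group of order $n$, and $0$ for a trivial additive group.

\section{Regular subgroups and $S$-rings}

Fix a finite set $\Omega$ and a point $o\in\Omega$. For a regular abelian group $R\leq\sym(\Omega)$, let $t_R(x)$ be the element of $R$ taking $o$ to $x$. The rule $x+_Ry=x^{t_R(y)}$ turns $\Omega$ into a group $\Omega_R\cong R$ with zero $o$. If a permutation $h$ fixes $o$, then $t_{R^h}(x^h)=t_R(x)^h$, so $h$ is an isomorphism from $\Omega_R$ to $\Omega_{R^h}$. Given a second regular abelian group $R'$, put $h_{R,R'}(y)=t_R(y)t_{R'}(y)^{-1}$. This permutation fixes $o$, and
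\begin{equation}\label{change}
x+_Ry=x^h+_{R'}y,\qquad\text{where } h=h_{R,R'}(y).
\end{equation}

Let $R\leq A\leq\sym(\Omega)$. The orbits of $A_o$ are called \emph{basic sets}. By Schur's theorem, their sums span a subring of the group ring of $\Omega_R$, the \emph{$S$-ring} of $A$. We write $x\sim y$ if $x$ and $y$ lie in one basic set. Pairs $(x,y)$ and $(x',y')$ lie in one $A$-orbit exactly when $y-x\sim y'-x'$.

By a \emph{block} we always mean a block of imprimitivity containing $o$. We use the following standard facts (see~\cite[Chapter~IV]{Wi}). A block $L$ is a subgroup of $\Omega_R$ and its images are its cosets, so the set $\Omega/L$ does not depend on $R$. Sums and intersections of blocks are blocks. The radical $\rad(Y)=\{x:x+Y=Y\}$ of a basic set $Y$ is a block. We write $K(L)$ for the kernel of $A$ on $\Omega/L$. It contains $t_R(L)$.

By Babai's criterion~\cite{Bab}, $G$ is a $\CI^{(2)}$-group if and only if any two regular groups $G_1,G_2\leq\sym(\Omega)$ isomorphic to $G$ are conjugate in $\langle G_1,G_2\rangle^{(2)}$.

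\begin{lemm}\label{crit}
Regular abelian subgroups $R,R'$ of $A$ are conjugate in $A^{(2)}$ if and only if there is an isomorphism $\theta:\Omega_R\to\Omega_{R'}$ with $x^\theta\sim x$ for all $x$.
\end{lemm}

\begin{proof}
Such a $\theta$ conjugates $R$ to $R'$. It lies in $A^{(2)}$ because $y^\theta-_{R'}x^\theta\sim y-_Rx$. Conversely, a conjugating element can be chosen to fix $o$, and then it is the required isomorphism.
\end{proof}

The next lemma is an instance of Schur's multiplier argument. It is used in a similar form in~\cite{WQYG}.

\begin{lemm}\label{mult}
Let $\Omega_R=E\oplus F$ with $|E|$ and $|F|$ coprime. Let $K\leq\sym(\Omega)$ be normalized by $R$ and fix every coset of $E$. Then for each $k\in K$ the permutation $k^*:x+y\mapsto x^k+y$, where $x\in E$ and $y\in F$, belongs to $(KR)^{(2)}$.
\end{lemm}

\begin{proof}
Every basic set of $KR$ has the form $D+y$ with $D\subseteq E$ and $y\in F$. Let $q$ be a prime divisor of $|F|$. In the group ring, the $q$th power of the sum of $D+y$ is congruent modulo $q$ to the sum of $qD+qy$. So the latter set is a union of basic sets. Repeating this step, we obtain the same for $mD+my=D$, where $m$ is a positive power of $|F|$ congruent to $1$ modulo $|E|$. Hence, for $x_1,x_2\in E$, we have $x_2-x_1\in D$ if and only if $x_2^k-x_1^k\in D$. This means that $k^*$ preserves every orbit of $KR$ on pairs.
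\end{proof}

\section{Minimal groups}

In Sections~3--6 we assume that $G=H\times Q$, where $H$ is abelian, $Q\in\cE_c$, the order of $Q$ is not divisible by the fourth power of a prime, and $|H|$ is coprime to $|Q|\cdot|\aut(Q)|$. Here $|Q|$ may be divisible by~$8$.

Let $G_1,G_2\leq\sym(\Omega)$ be regular groups isomorphic to $G$, and let $A=\langle G_1,G_2\rangle$. To verify Babai's criterion we may replace $G_2$ by any of its conjugates in $A$. So we assume that $A$ is \emph{minimal}, that is, $A=\langle G_1,G_2^a\rangle$ for all $a\in A$. Then $A^{\Omega/L}$ is minimal for every block $L$, and the following holds.

\smallskip
\noindent(M) \emph{If $A$ acts transitively on a set in which each of $G_1$ and $G_2$ has a fixed point, then this set is a singleton.}
\smallskip

Let $\cR$ be the set of all conjugates of $G_1$ and $G_2$ in $A$. A \emph{layer} is a section $U/L$, where $L<U$ are blocks with no block strictly between them. The group $A^{U/L}$ is then primitive. Fix a chain of blocks
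\begin{equation}\label{chain}
0=U_0<U_1<\cdots<U_k=\Omega
\end{equation}
whose factors are layers.

We need the following part of Li's theorem~\cite[Theorem~1.1]{Li}. A non-affine primitive group with a regular abelian subgroup $E$ acts on a Cartesian power $\Xi^l$, $l\geq1$, with socle $T^l$, where $T\leq\sym(\Xi)$ is nonabelian simple. Moreover, $E=E_1\times\cdots\times E_l$, where $E_i$ is regular on the $i$th coordinate and normalizes $T$. With $m=|\Xi|$, one of the following holds:

$(1)$ $T$ is the alternating group of degree $m$;

$(2)$ $T=\PSL_d(q)$ and $E_i$ is a Singer subgroup of $\PGL_d(q)$;

$(3)$ $(T,m)$ is $(\PSL_2(11),11)$, $(M_{11},11)$, $(M_{23},23)$, or $(M_{12},12)$;

$(4)$ $(T,m)=(\PSL_2(8),9)$ and $E_i\cong C_9$.

Choose a prime $p$ dividing $m$, with $p=3$ for $M_{12}$. Then \emph{all subgroups of order $p$ of all possible groups $E_i$ are conjugate under $T$}. Indeed, for $m=p$ this is Sylow's theorem. In the alternating groups with $m>p$ and in $M_{12}$, the fixed-point-free permutations of order $p$ normalizing $T$ form one $T$-class. Singer subgroups are cyclic and conjugate in $\PGL_d(q)=TE_i$. In case~(4), the subgroup of order $3$ lies in $T$, whose Sylow $3$-subgroups are cyclic.

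The following reduction is analogous to the one in~\cite{M3} for cyclic groups.

\begin{lemm}\label{affine}
The group induced by $A$ on a layer is affine. If the order of the layer divides $|Q|$, then every $R\in\cR$ induces an elementary abelian group on it.
\end{lemm}

\begin{proof}
Passing to a quotient, we may assume that the layer is a block $U$. Suppose that $A^U$ is not affine, and let $N\leq K(U)$ be a minimal normal subgroup of $A$. It induces the socle $T^l$ on each coset of $U$. Hence $N=T_1\times\cdots\times T_s$, where each $T_j$ acts on some coset as a factor of the socle.

For $R\in\cR$, the group $t_R(U)$ normalizes $T_j$ and induces on it one of the groups $E_i$. Choose a subgroup $Z_j\leq\aut(T_j)$ of order $p$ in this induced group. The normalizer of $T_j$ in $R$ centralizes $Z_j$, so the choice can be made in such a way that $R$ fixes the family $(Z_j)_j$. The families obtained for $G_1$ and $G_2$ are conjugate under $N$. By~(M), $T_1$ normalizes $Z_1$. This is impossible, since $T_1$ is the only minimal normal subgroup of $T_1Z_1$.

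The second assertion can fail only if $|U|=4$ and all members of $\cR$ induce $C_4$ on $U$. In this case take a Sylow $2$-subgroup of $K(U)$ containing $t_R(U)$. On each coset of $U$ it has exactly one nontrivial block system, which consists of the orbits of the involution of $t_R(U)$. By Sylow's theorem and~(M), these orbits form an $A$-invariant partition. This contradicts the primitivity of $A^U$.
\end{proof}

Identify $H$ with the Hall subgroup of order $|H|$ in $\Omega_{G_1}$. The next proof adapts a Sylow argument from~\cite[Section~3]{K5}.

\begin{lemm}\label{hall}
The set $H$ is a block, and $|A^{\Omega/H}|$ is coprime to $|H|$.
\end{lemm}

\begin{proof}
Let $\pi$ be the set of primes dividing $|H|$. Consider a section formed by blocks whose order divides $|Q|$. By Lemma~\ref{affine}, the group induced on it embeds in an iterated wreath product of groups $\AGL_d(q)$, where $C_q^d$ is a section of $Q$. So it is a $\pi'$-group, and the second assertion follows from the first.

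Factor out the largest block that is a $\pi$-group, and suppose that the quotient still has order divisible by a prime from $\pi$. In a chain of layers of the quotient, let $U/L$ be the first one whose order is a power of some $p\in\pi$. Let $S$ be a Sylow $p$-subgroup of $K(U)$ containing the Sylow $p$-subgroup $S_R$ of $t_R(U)$. Since $A^L$ is a $\pi'$-group, the stabilizer in $S$ of any coset of $L$ fixes this coset pointwise. Hence the orbits of $S$ have length at most $|U/L|$, and they coincide with the orbits of $S_R$. By Sylow's theorem and~(M), they form an $A$-invariant partition. So the quotient has a nonzero block of $p$-power order, a contradiction.
\end{proof}

Let $V$ be a layer of order $p^d$ dividing $|Q|$, so that $d\leq3$. We say that $V$ has \emph{type~T} if all members of $\cR$ induce the same group on it. This group is then the translation group, and $A_o$ acts linearly on $V$. Otherwise $V$ has \emph{type~S}. In the latter case $d\geq2$ and $|V|\neq4$.

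\begin{lemm}\label{typeS}
Let $V$ have type~S. Then the groups $R^V$, $R\in\cR$, generate $\ASL(V)$. If $p$ is odd, then only $0$ and $V$ are subgroups of $V$ with respect to every $R\in\cR$.
\end{lemm}

\begin{proof}
Let $R^V$ differ from the translation group, and let $\overline R\neq1$ be its group of linear parts. If $|\overline R|=p$, then $\overline R$ centralizes a hyperplane of translations. Otherwise $d=3$ and $\overline R$ contains the centre of a Sylow $p$-subgroup of $\GL_3(p)$. In both cases $\overline R$ contains a transvection.

As $d$ is prime, Clifford's theorem shows that the transvections of the irreducible group $(A^V)_o$ generate an irreducible group. In dimension at most $3$, an irreducible linear group over $\F_p$ generated by transvections is $\SL(V)$~\cite{McL1,McL2}. The groups $R^V$ are $p$-groups and generate a normal subgroup of $A^V$. Hence this subgroup is $\ASL(V)$.

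Let $p$ be odd, and let $0<J<V$ be a subgroup with respect to every $R\in\cR$. The family of such sets is closed under intersections and under $\SL(V)$, so we may assume that $|J|=p$. Let $v\in J$ be nonzero. Then $J$ is the subgroup generated by $v$, so it is invariant under the stabilizer of $v$ in $\SL(V)$. The orbits of this stabilizer outside $\F_pv$ have length at least $p$. Hence $J=\F_pv$. Since $\cR$ is closed under conjugation, the affine space defined by $R$ has the same lines as $V$. By the fundamental theorem of affine geometry, $R^V$ is the translation group, a contradiction.
\end{proof}

\section{Flats and basic sets}

A \emph{flat} is a subset of $\Omega$ that is a subgroup of $\Omega_R$ for every $R\in\cR$. Blocks and intersections of flats are flats, and $A_o$ permutes the flats. For $\beta\in\Omega$ put
$$M(\beta)=\langle t_R(\beta):R\in\cR\rangle,\qquad \Lambda(\beta)=o^{M(\beta)},\qquad Y(\beta)=\beta^{M(\beta)_o}.$$
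Note that $Y(\beta)$ lies in the basic set of $A$ containing $\beta$.

\begin{lemm}\label{flat}
The set $\Lambda(\beta)$ is a flat, and $t_R(\Lambda(\beta))\leq M(\beta)$ for all $R\in\cR$.
\end{lemm}

\begin{proof}
If $h\in M(\beta)_o$, then $t_R(\beta^h)=t_{hRh^{-1}}(\beta)^h\in M(\beta)$. So $t_R(\Lambda)\leq M(\beta)$, where $\Lambda$ is the subgroup of $\Omega_R$ generated by $Y(\beta)$. Consider the digraph whose arc set is the $M(\beta)$-orbit of $(o,\beta)$. The out-neighbours of $x\in\Lambda$ form the set $x+_RY(\beta)$, so $\Lambda$ is a connected component. Each generator of $M(\beta)$ takes $o$ to $\beta$ and therefore preserves $\Lambda$. Thus $\Lambda=\Lambda(\beta)$.
\end{proof}

It follows that the blocks of $M(\beta)$ on $\Lambda(\beta)$ are flats. Put
$$\Phi(\beta)=\rad(Y(\beta)),\qquad \Sigma(\beta)=\Lambda(\beta)/\Phi(\beta).$$
Until the end of this section $\Sigma=\Sigma(\beta)$, and $M$ is the group induced on $\Sigma$ by $M(\beta)$. Blocks and kernels refer to $M$, and we keep the symbols $o$, $\beta$, $\cR$ for the images. The following properties hold.

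(a) $\cR$ is a conjugation-closed set of regular abelian subgroups of $M$, and $M$ is generated by the elements $t_R(\beta)$, $R\in\cR$.

(b) The basic set $Y=\beta^{M_o}$ has radical $0$.

(c) The image $\Sigma_H$ of $\Lambda(\beta)\cap H$ is a block, and $|M^{\Sigma/\Sigma_H}|$ is coprime to $|H|$.

(d) The images of the sets $\Lambda(\beta)\cap U_i$ form a chain of blocks. Each of its factors of order dividing $|Q|$ is either a copy of a layer of type~S, or has type~T in the sense that all members of $\cR$ induce the same elementary abelian group on it.

Here (c) follows from Lemma~\ref{hall}. Property~(d) follows from Lemma~\ref{typeS} and the fact that a set of size $2$ or $4$ carries only one regular elementary abelian group.

For a block $L$ put $N(L)=\langle t_R(L):R\in\cR\rangle$. This is a normal subgroup of $M$ contained in $K(L)$. If $\Sigma=\Sigma_1\oplus\Sigma_2$ for some blocks $\Sigma_1$ and $\Sigma_2$, then by~(a) the group $M=N(\Sigma_1)\times N(\Sigma_2)$ acts coordinatewise. In this case both summands inherit (a)--(d).

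A lemma related to the next one, for blocks of prime order, appears in~\cite[Section~4]{K5}.

\begin{lemm}\label{faith}
Let $L$ be a block, and let $K$ be the kernel of $M^{(2)}$ on $\Sigma/L$. Then $K$ acts faithfully on $L$. Every element of order coprime to $|L|$ in a group $R\in\cR$ centralizes $K$.
\end{lemm}

\begin{proof}
Call $x,x'\in L$ \emph{twins} if $(x,y)$ and $(x',y)$ lie in one $K$-orbit for all $y\in\beta+L$. Define twins in $\beta+L$ symmetrically. Both equivalence relations are $K$-invariant. For $u\in L$, the pairs $(x+_Ru,y)$ and $(x,y-_Ru)$ lie in one $K$-orbit. So the twin classes in both sets are the cosets in $\Sigma_R$ of the class $J$ of $o$.

Let $N$ be the kernel of $K$ on the twin classes in $L$. If $n\in N$, then $(x,y)$, $(x^n,y^n)$, and $(x,y^n)$ lie in one $K$-orbit. By this and symmetry, $N$ is also the kernel of $K$ on the twin classes in $\beta+L$. Since $t_R(\beta)$ takes the first family of classes to the second, it normalizes $N$. By~(a), $M$ normalizes $N$, so $J=o^N$ is a block. We have $\beta+J\subseteq\beta^{K_o}\subseteq Y$, and hence $J\leq\rad(Y)=0$. All orbits of $N$ have the same length, so $N=1$. This proves the first assertion.

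Let $E$ be the smallest Hall subgroup of $\Sigma_R$ containing $L$, and let $F$ be its complement. For $k\in K$, the permutation $k^*$ from Lemma~\ref{mult} lies in $K$ and agrees with $k$ on $L$. Therefore $k=k^*$, and $k$ commutes with $t_R(F)$.
\end{proof}

\begin{prop}\label{split}
The group $\Sigma$ is a direct sum of blocks, each of which is one of the following:

$(1)$ a group of order dividing $|H|$;

$(2)$ a cyclic $p$-group on which $M$ induces a regular group;

$(3)$ a copy of a layer of type~S in the chain~\eqref{chain}.
\end{prop}

\begin{proof}
We may assume that $\Sigma$ is not a direct sum of two nonzero blocks. We use Lemma~\ref{faith} throughout.

\smallskip
\noindent\textbf{Step 1: if $\Sigma_H\neq0$, then $\Sigma=\Sigma_H$.}
Let $N$ be generated by the elements of order coprime to $|H|$ in the members of $\cR$. It centralizes $K(\Sigma_H)$. So $N\cap K(\Sigma_H)$ is central in $N$ and lies in $t_R(\Sigma_H)$. By~(c), it is a Hall subgroup of $N$, and hence a direct factor. The choice of generators forces this factor to be trivial. Thus $o^N$ is a block complementary to $\Sigma_H$, which proves the claim.

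From now on $|\Sigma|$ divides $|Q|$.

\smallskip
\noindent\textbf{Step 2: if a block $V$ is a copy of a layer of type~S, then $\Sigma=V$.}
Let $|V|=p^d$ and $X=N(V)\cong\ASL(V)$. We claim that $X_o$ fixes exactly one point in each coset of $V$. If $d=3$, this holds because the $p'$-part of $R$ centralizes $X$ and is transitive on the cosets. If $d=2$, then $p$ is odd, and the central involution of $X_o\cong\SL_2(p)$ inverts $O_p(X)$. The latter group is regular on each coset. So the involution has a unique fixed point there, and $X_o$ fixes this point. Hence $\{x:X_x=X_o\}$ is a block complementary to $V$, and $\Sigma=V$.

\smallskip
\noindent\textbf{Step 3.}
The centre of $M$ lies in every member of $\cR$. Let $Z$ be its orbit containing $o$. Then $K(C)=t_R(C)$ for every block $C\leq Z$. If $Z=\Sigma$, then $M$ is regular and cyclic by~(a), so we are in case~(2). Otherwise add $Z$ to all terms of the chain from~(d), and let $U/Z$ be the first nonzero factor. It is a $p$-group of type~T or~S.

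The group $N(U)/K(Z)$ is a subdirect product of elementary abelian $p$-groups or of copies of $\ASL(U/Z)$. In the second case its minimal normal subgroups are $p$-groups. So in both cases its largest normal $p$-subgroup is transitive on $U/Z$. The preimage of this subgroup is nilpotent and normal in $M$. Hence the Sylow $p$-subgroup $W$ of $U$ is a block.

Put $C=W\cap Z$ and $X=N(W)$. Then $W/C$ is a copy of $U/Z$, and $X$ is faithful on $W$. The group $X$ is not regular on $W$: otherwise it would lie in every member of $\cR$ and be central by~(a).

\smallskip
\noindent\emph{Case 1: $C=0$.} Then $W$ has type~S, and Step~2 gives case~(3).

\smallskip
\noindent\emph{Case 2: $C\neq0$ and $W$ is not a Sylow subgroup of $\Sigma$.} Then $|C|=|W/C|=p$, and $\overline X=X/K(C)$ is elementary abelian. An element of $X_o$ is determined by its commutator with a fixed element of $t_R(W)\setminus K(C)$. So $|X_o|=p$ and $\overline X\cong\F_p^2$.

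The images of the stabilizers $X_x$, $x\in\Sigma$, are lines in $\overline X$. They are not all equal, since otherwise $X_o\leq K(C)$. Each $R\in\cR$ is transitive on these lines, acts on $\overline X$ as a $p$-group, and fixes the image of $t_R(W)$. So this image is the unique line that is not the image of a stabilizer. Thus $t_R(W)$ does not depend on $R$, and $X$ is regular on $W$, a contradiction.

\smallskip
\noindent\emph{Case 3: $C\neq0$ and $W$ is a Sylow subgroup of $\Sigma$.} The group $M$ is generated by $X$ and by $p'$-elements centralizing $X$. So every normal subgroup of $X$ is normal in $M$. In particular, the kernel of $X$ on $W/C$ fixes all cosets of $C$, and hence equals $K(C)$. Since $X$ is not regular, $W/C$ has type~S. Therefore $p$ is odd, $|C|=p$, and $X/K(C)\cong\ASL_2(p)$. The group $O=O_p(X)$ is regular on $W$, and $X_o\cong\SL_2(p)$. Let $\iota$ be the central involution of $X_o$.

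Choose $R\in\cR$ that does not induce the translation group on $W/C$. Then $t_R(W)$ contains elements $y\in O\setminus K(C)$ and $xu$, where $x\in O$ and $1\neq u\in X_o$. As $R$ is regular, $x\notin\langle K(C),y\rangle$. Exactly one element of $yK(C)$ is inverted by $\iota$, and we take it for $y$. The element $u$ commutes with $\iota$ and normalizes $yK(C)$, so it centralizes $y$. Hence $x$ commutes with $y$, and $O$ is abelian.

Now $[O,\iota]$ is a complement to $K(C)$ in $O$ and is normal in $X$. Its orbit $V$ containing $o$ is a block that is a copy of $W/C$. Step~2 gives $\Sigma=V$, contrary to $C\neq0$.
\end{proof}

\section{Isomorphisms of Sylow subgroups}

We return to the action of $A$ on $\Omega$. Fix $R,R'\in\cR$ and a prime $p$ dividing $|Q|$. Let $P$ and $P'$ be the Sylow $p$-subgroups of $\Omega_R$ and $\Omega_{R'}$, and put $P_i=P\cap U_i$ and $P_i'=P'\cap U_i$. If $U_i/U_{i-1}$ is a $p$-group, we identify it with both $P_i/P_{i-1}$ and $P'_i/P'_{i-1}$.

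Let $\eta:\Omega_{R'}\to P'$ be the projection, and let $\psi$ be its restriction to $P$. By Eq.~\eqref{change},
\begin{equation}\label{shift}
\psi(x+u)=\psi(x)+\eta(u^h)\qquad(x,u\in P,\ h=h_{R,R'}(x)).
\end{equation}
If $u\in P_i\setminus P_{i-1}$, then $\eta(u^h)\in P'_i\setminus P'_{i-1}$. So $\psi$ is a bijection from $P$ to $P'$, and
\begin{equation}\label{tri}
x-y\in P_i\iff\psi(x)-\psi(y)\in P_i'.
\end{equation}
It induces the identity on each $p$-layer of the chain. For a flat $\Lambda$, it maps $x+(\Lambda\cap P)$ onto $\psi(x)+(\Lambda^h\cap P')$.

A bijection $\theta:P\to P'$ is \emph{admissible} if the following holds for all $\beta\in\Omega$ and all $x\in\Lambda(\beta)\cap P$: the point $\theta(x)$ lies in $\Lambda(\beta)$, and the images of $x$ and $\theta(x)$ in $\Sigma(\beta)$ lie in one orbit of $M(\beta)_o$.

\begin{lemm}\label{glue}
The map $\psi$ is admissible. Let an admissible map $\theta_p$ be given for each prime $p$ dividing $|Q|$. Then
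$$z+\sum_p x_p\ \sim\ z+\sum_p\theta_p(x_p)$$
for all $z\in H$ and all $p$-elements $x_p$ of $\Omega_R$, where the left side is computed in $\Omega_R$ and the right side in $\Omega_{R'}$.
\end{lemm}

\begin{proof}
By Proposition~\ref{split}, the Sylow $p$-subgroup of $\Sigma(\beta)$ is a block, so it is the same for $R$ and $R'$. Hence $x\in\Lambda(\beta)\cap P$ and $\psi(x)$ have the same image in $\Sigma(\beta)$.

Now let $\beta$ be the left side. Then $z$ and all $x_p$ lie in $\Lambda(\beta)$. The group $M(\beta)$ acts on $\Sigma(\beta)$ as the direct product of its actions on $\Sigma_H$ and on the remaining Sylow subgroups. So the right side lies in $Y(\beta)+\Phi(\beta)=Y(\beta)$.
\end{proof}

For odd $p$, call an isomorphism $\theta:P\to P'$ \emph{good} if it maps $\Lambda\cap P$ onto $\Lambda\cap P'$ for every flat $\Lambda$, and induces the identity on every $p$-layer of type~T in the chain~\eqref{chain}.

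\begin{lemm}\label{good}
Every good isomorphism is admissible.
\end{lemm}

\begin{proof}
By Proposition~\ref{split}, the Sylow $p$-subgroup of $\Sigma(\beta)$ is $Z\oplus V$. Here $|Z|\leq p$ and $M(\beta)_o$ fixes $Z$ pointwise, while $V$ is $0$ or a layer of type~S, so that $M(\beta)_o$ is transitive on its nonzero points. Put $\Lambda=\Lambda(\beta)$. The preimages $\Lambda_Z$ and $\Lambda_V$ of $Z$ and $V$ in $\Lambda$ are flats. Since $\theta$ respects $\Lambda_Z$, the $V$-components of $x$ and $\theta(x)$ vanish simultaneously.

The $Z$-components of $x$ and $\theta(x)$ define two homomorphisms from $\Lambda\cap P$ to $Z$, both with kernel $\Lambda_V\cap P$. It remains to compare them at one point outside the kernel. Choose such a point $x\in\Lambda\cap P_i$ with $i$ minimal. In $U_i/U_{i-1}$, the image of $\Lambda_V\cap U_i$ has index $p$ in the image of $\Lambda\cap U_i$. By Lemma~\ref{typeS}, this layer has type~T. Therefore
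$$\theta(x)-\psi(x)\in\Lambda\cap P'_{i-1}=\theta(\Lambda\cap P_{i-1})\subseteq\Lambda_V.$$
As $\psi(x)$ and $x$ have the same image in $\Sigma(\beta)$, the two homomorphisms agree.
\end{proof}

\begin{lemm}\label{exist}
If $p$ is odd, then a good isomorphism exists.
\end{lemm}

\begin{proof}
We regard $P$ and $P'$ as vector spaces of dimension at most $3$. For a flat $\Lambda$, the subspace $\Lambda\cap P$ is $0$, $P$, a line, or a hyperplane.

Suppose that it is a line, and let $i$ be minimal with $\Lambda\cap P\leq P_i$. By Lemma~\ref{typeS}, $U_i/U_{i-1}$ has type~T. The map $u\mapsto\eta(u^h)$ from Eq.~\eqref{shift} takes $\Lambda\cap P$ onto a line not contained in $P'_{i-1}$, and it is linear modulo $P'_{i-1}$. So it is linear on $\Lambda\cap P$. Thus $\psi$ is affine on every coset of $\Lambda\cap P$.

Suppose that $\Lambda\cap P$ is a hyperplane. Its cosets are mapped to disjoint, hence parallel, hyperplanes. So $\psi$ induces a bijection $P/(\Lambda\cap P)\to P'/(\Lambda\cap P')$. Let $i$ be minimal with $P_i\nsubseteq\Lambda$. Again $U_i/U_{i-1}$ has type~T, and the bijection is induced by the identity map of this layer. Hence $\xi\circ\psi$ is linear for a linear form $\xi$ with kernel $\Lambda\cap P'$.

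Let $X$ be the span of all lines of the form $\Lambda\cap P$, and choose a basis of $X$ on these lines. In the corresponding coordinates, $\psi|_X$ is a polynomial of degree at most $1$ in each variable. It has no term $x_1x_2x_3$. Indeed, otherwise $X=P$ and some coordinate of $\psi$ has the form $x_3a(x_1,x_2)+b(x_1,x_2)$, where $a$ contains the term $x_1x_2$. Then $a$ has $p-1$ or $2p-1$ zeros. So the number of zeros of this coordinate is not divisible by $p$, although $\psi$ is bijective.

Thus $\psi|_X$ has degree at most $2$, and
$$\theta(x)=\tfrac12\bigl(\psi(x)-\psi(-x)\bigr)$$
is a linear map on $X$. It agrees with $\psi$ on each line $\Lambda\cap P$. It also has the following properties, the first of which follows from Eq.~\eqref{tri}:

(i) $\theta(x)\in P'_j$ if and only if $x\in P_j$;

(ii) $\theta(x)-\psi(x)\in P'_{j-1}$ if $x\in X\cap P_j$ and $U_j/U_{j-1}$ has type~T;

(iii) $\xi\circ\theta=\xi\circ\psi$ on $X$ for every linear form $\xi$ such that $\xi\circ\psi$ is linear.

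If $X\neq P$, let $i$ be minimal with $P_i\nleq X$. The sets $X\cap P_i$ and $\psi^{-1}(\theta(X\cap P_i))$ have size at most $|P_i|/p$, so some $v\in P_i$ lies outside both. Extend $\theta$ linearly to $X+\langle v\rangle$ by $\theta(v)=\psi(v)$. Property~(i) persists for $j\geq i$ because $v\in P_i$, and for $j<i$ because $P_j\leq X$ and $\psi(v)\notin\theta(X)$. Properties (ii) and (iii) persist by linearity. Repeating this step, we obtain a linear map on $P$. It is bijective by~(i). It is good by (ii), (iii), and its values on the lines.
\end{proof}

\section{Groups with Sylow subgroup $C_2^3$}

\begin{prop}\label{eight}
Let $G\in\cE_c$ be equal to $C_2^3\times O$, where $|O|$ is a product of at most two odd primes, not necessarily distinct. Then $G$ is a $\CI^{(2)}$-group.
\end{prop}

\begin{proof}
Take $H=1$ and $Q=G$. The orbit lengths of a Sylow $2$-subgroup $S$ of $A$ are powers of $2$ divisible by $8$, and their sum is $8|O|$. So we can choose $S$ such that $\Delta=o^S$ has size $8$. Let $\cR_S$ consist of the members of $\cR$ whose Sylow $2$-subgroup lies in $S$. It contains conjugates $R$ and $R'$ of $G_1$ and $G_2$, and we apply Lemma~\ref{crit} to them. We write $+$ for $+_R$ and identify $O$ with the odd part of $\Omega_R$.

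For any two members of $\cR_S$ and $p=2$, the map $\psi$ is the identity on $\Delta$. Hence Lemmas~\ref{glue} and~\ref{good} give
\begin{equation}\label{move}
\delta+\gamma\sim\delta+_{R''}\theta(\gamma)\qquad(\delta\in\Delta,\ \gamma\in O)
\end{equation}
whenever $R''\in\cR_S$ and $\theta$ is a product of good isomorphisms for the pair $(R,R'')$. If $+$ and $+_{R'}$ agree on $\Delta$, we are done by Lemma~\ref{exist}.

Assume that they differ. A central involution of $S^\Delta$ is the translation by one and the same point $w$ for both additions. The additions agree modulo $\{o,w\}$. Let $\Delta_1,\Delta_2,\Delta_3$ be the nonzero cosets of $\{o,w\}$. Each addition is determined by the sum of one point of $\Delta_1$ and one point of $\Delta_2$. It follows that
\begin{equation}\label{twist}
\delta+_{R'}\delta'=\delta+\delta'+w\qquad(\delta\in\Delta_i,\ \delta'\in\Delta_j,\ i\neq j).
\end{equation}
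So the transposition of the two points of any $\Delta_i$ is an isomorphism from $(\Delta,+)$ to $(\Delta,+_{R'})$. Also, $h_{R,R'}(\delta')$ takes $\delta$ to $\delta+w$ by Eq.~\eqref{change}. In view of Eq.~\eqref{move}, it suffices to find $\delta\in\Delta\setminus\{o,w\}$ such that
\begin{equation}\label{goal}
\delta+\gamma\sim\delta+w+\gamma\qquad\text{for all }\gamma\in O.
\end{equation}

\smallskip
\noindent\textbf{Step 1: an action of $S_o$ on $O$.}
Let $\Gamma$ be the group of pairs $(h,\alpha)\in S_o\times\aut(O)$ with two properties: $h$ and $\alpha$ act alike on the odd layers of type~T in the chain, and $(\Lambda\cap O)^\alpha=\Lambda^h\cap O$ for all flats $\Lambda$. These properties say that $\alpha h^{-1}$ is a product of good isomorphisms for the pair $(R,hRh^{-1})$. By Lemma~\ref{exist}, $\Gamma$ projects onto $S_o$. By Eq.~\eqref{move},
\begin{equation}\label{act}
\delta+\gamma\sim\delta^h+\gamma^\alpha\qquad\text{for all }(h,\alpha)\in\Gamma.
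\end{equation}
If the chain has an odd layer of type~S, then this layer has order $|O|$. By Lemma~\ref{typeS}, $\Gamma$ then contains all pairs $(h,1)$, and Eq.~\eqref{goal} follows. Otherwise the kernel of the projection $\Gamma\to S_o$ has odd order. So a Sylow $2$-subgroup of $\Gamma$ has the form $\{(h,\alpha_h):h\in S_o\}$, and it makes $O$ an $S_o$-module.

For $\delta\in\Delta$, let $I_\delta\leq S_o$ be generated by all $h_{R_1,R_2}(\delta)$ with $R_1,R_2\in\cR_S$. Let $I$ be generated by all the groups $I_\delta$.

\smallskip
\noindent\textbf{Step 2: $[O,I_\delta]\leq\Phi(\beta)$ for every $\beta\in\delta+O$.}
The flat $\Lambda=\Lambda(\beta)$ contains $\delta$, so $I_\delta\leq M(\beta)_o$ by Lemma~\ref{flat}. By Proposition~\ref{split}, $I_\delta$ acts trivially on the odd part of $\Sigma(\beta)$. The action on $O$ is coprime. So it remains to show that $I_\delta$ acts trivially on each odd layer $V=U_i/U_{i-1}$ modulo the image of $\Lambda\cap U_i$.

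Work modulo $U_{i-1}$. Let $v\in V$, $t=t_{R_1}(\delta)$, $e=t_{R_2}(v)$, and $h=h_{R_1,R_2}(\delta)$. Then
$$o^{e^{-1}te}=\delta+_{R_2}(v-v^h).$$
With respect to $R_1^e\in\cR$, this point has order at most $2$ and is congruent to $\delta$ modulo $V$. So it is the $2$-component of $\delta$, and it lies in $\Lambda$. Hence $v-v^h\in\Lambda$, as required.

\smallskip
\noindent\textbf{Step 3: $[O,I_\delta]=[O,I]$ for some $\delta\notin\{o,w\}$.}
Write the character group of $O$ additively. Let $F_\delta$ and $F$ be its subgroups fixed pointwise by $I_\delta$ and $I$. For a character $\chi$ and $R_1\in\cR_S$, define a function on $\Delta$ by $g_\chi(y)=\chi^{h_y}$, where $h_y=h_{R,R_1}(y)$. By Eq.~\eqref{change},
$$h_{y+\delta}=h_{R,R_2}(\delta)\,h_y,\qquad\text{where }R_2=h_yR_1h_y^{-1}\in\cR_S.$$
So $\chi\in F_\delta$ if and only if $\delta$ is a period of $g_\chi$ for every $R_1$. Hence $\{\delta:\chi\in F_\delta\}$ is a subgroup with respect to $R$. The definition of $F_\delta$ does not involve $R$, so this set is also a subgroup with respect to $R'$.

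Choose $\delta_i\in\Delta_i$ with $\delta_1+\delta_2+\delta_3=o$. Suppose that $\chi_i\in F_{\delta_i}$ and $\chi_1+\chi_2+\chi_3=0$. Let $D_i$ be the difference operator along $\delta_i$. Applying $D_2D_3$ to $g_{\chi_1}+g_{\chi_2}+g_{\chi_3}=0$, we get
$$0=D_2D_3g_{\chi_1}=D_2^2g_{\chi_1}=-2D_2g_{\chi_1}.$$
Thus $\chi_1\in F_{\delta_1}\cap F_{\delta_2}$. By Eq.~\eqref{twist}, the only subgroup for both additions that contains $\delta_1$ and $\delta_2$ is $\Delta$. So $\chi_1\in F$, and likewise $\chi_2,\chi_3\in F$. Therefore the sum of the three groups $F_{\delta_i}/F$ is direct. Since $|O|$ has at most two prime factors, one of them is trivial. This proves the claim.

\smallskip
Take $\delta$ as in Step~3 and $h\in I$ with $\delta^h=\delta+w$. For $\gamma\in O$ put $\gamma'=\gamma^{\alpha_h^{-1}}$. By Steps~2 and~3, $\gamma'-\gamma\in\Phi(\delta+\gamma)$. Together with Eq.~\eqref{act}, this gives $\delta+\gamma\sim\delta+\gamma'\sim\delta+w+\gamma$, which is Eq.~\eqref{goal}.
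\end{proof}

\section{Proof of Theorem~\ref{main3}}

In this section maps are written on the left. Let $X=\F_p^2$, and let $e_0,\ldots,e_p$ span the $p+1$ lines of $X$ through the origin. Put $E=\F_p^{p+1}$. Define $\sigma:E\to X$ by $\sigma(u)=\sum_iu_ie_i$, and let $W=\ker\sigma$. Define $d,\chi:X\to E$ by
$$(d_i(x),\chi_i(x))=\begin{cases}(t,1)&\text{if }x=te_i\text{ with }t\in\F_p,\\(0,0)&\text{if }x\notin\F_pe_i.\end{cases}$$
For all $x\in X$, including $x=0$, we have
\begin{equation}\label{ids}
\sigma(d(x))=x,\qquad\sum_i\chi_i(x)=1,\qquad d_i(x+e_i)-d_i(x)=\chi_i(x)=\chi_i(x+e_i).
\end{equation}

Let $\tau_i\in\aut(B_i)$ have order $p$, and let $a_i\in B_i$ be moved by $\tau_i$. Put $B=B_0\times\cdots\times B_p$ and $a=(a_0,\ldots,a_p)$. For $u\in E$ put $\tau^u=(\tau_0^{u_0},\ldots,\tau_p^{u_p})\in\aut(B)$. The groups $G=X\times W\times B$ and $G'=E\times B$ are both isomorphic to $C_p^{p+1}\times B$. Consider the sets
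\begin{align*}
S_*&=\{(0,0,\tau^ua):\textstyle\sum_iu_i=0\},&S_i&=\{(e_i,w,b):w\in W,\ b_i=\tau_i^{w_i}a_i\},\\
T_*&=\{(0,\tau^ua):\textstyle\sum_iu_i=1\},&T_i&=\{(u,b):\sigma(u)=e_i,\ b_i=\tau_i^{u_i}a_i\}.
\end{align*}
Put $S=S_*\cup S_0\cup\cdots\cup S_p\subseteq G$ and $T=T_*\cup T_0\cup\cdots\cup T_p\subseteq G'$. Note that $|S|=|T|$.

\begin{lemm}\label{iso}
The map $f(x,w,b)=(d(x)+w,\tau^{\chi(x)}b)$ is an isomorphism from $\cay(G,S)$ to $\cay(G',T)$.
\end{lemm}

\begin{proof}
By the first identity in Eq.~\eqref{ids}, $f$ is bijective. Let $g\in G$ have first coordinate $x$. If $s=(0,0,\tau^ua)\in S_*$, then $f(g+s)-f(g)=(0,\tau^{u+\chi(x)}a)$. This lies in $T_*$ by the second identity.

If $s=(e_i,w,b)\in S_i$, then $f(g+s)-f(g)=(u,b')$, where $u=d(x+e_i)-d(x)+w$. We have $\sigma(u)=e_i$. By the third identity, $u_i=\chi_i(x)+w_i$ and $b'_i=\tau_i^{\chi_i(x)}b_i=\tau_i^{u_i}a_i$. So $(u,b')\in T_i$. Thus $f$ takes arcs to arcs, and the two digraphs have equally many arcs.
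\end{proof}

\begin{lemm}\label{noniso}
No group isomorphism from $G$ to $G'$ takes $S$ to $T$.
\end{lemm}

\begin{proof}
Suppose that such an isomorphism exists. By coprimality it is a product of isomorphisms $\alpha:X\times W\to E$ and $\gamma:B\to B$. Put $\theta(x)=\alpha(x,0)$ and $L_i=\{b\in B:b_i=0\}$. Since $(0,0,a)\in S_*$, we have $\gamma(a)=\tau^ca$ for some $c\in E$ with $\sum_jc_j=1$.

The fibre of $S$ over $(e_i,0)$ is $a+L_i$, and $\gamma$ takes it to the fibre of $T$ over $\theta(e_i)\neq0$. Hence there is an index $j=j(i)$ such that
$$\sigma\theta(e_i)=e_j,\qquad\gamma(L_i)=L_j,\qquad\theta(e_i)_j=c_j.$$
The subgroups $L_i$ are distinct, so $i\mapsto j(i)$ is a permutation and $\sigma\theta$ is invertible. The linear map $\rho=\theta(\sigma\theta)^{-1}:X\to E$ satisfies $\rho(e_j)_j=c_j$ for all $j$, and
$$x=\sigma\rho(x)=\sum_j\rho(x)_j\,e_j\qquad(x\in X).$$
Taking traces, we obtain $2=\sum_j\rho(e_j)_j=\sum_jc_j=1$ in $\F_p$, a contradiction.
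\end{proof}

Theorem~\ref{main3} follows from Lemmas~\ref{iso} and~\ref{noniso}.

\section{Proofs of Theorems~\ref{main} and~\ref{main2}}

\begin{proof}[Proof of Theorem~\ref{main2}]
We use the notation of Section~3, with $R=G_1$ and $R'=G_2$. For each odd prime $p$ dividing $|Q|$, Lemmas~\ref{good} and~\ref{exist} provide an admissible isomorphism $\theta_p$. If $|Q|$ is even, put $\theta_2=\psi$, which is admissible by Lemma~\ref{glue}. This map is an isomorphism. For $C_2$ and $C_2^2$ this is true of every bijection preserving zero. The group $C_4$ splits into two layers by Lemma~\ref{affine}, so $\psi$ also takes the involution to the involution, which is enough.

By Lemma~\ref{hall}, $H$ is a block. The kernel $K=K(H)$ contains $t_R(H)$ and $t_{R'}(H)$. Since $H$ is a $\CI^{(2)}$-group, Lemma~\ref{crit} applied to $K^H$ gives an isomorphism $\theta_H:(H,+_R)\to(H,+_{R'})$ with $\theta_H(z)\in z^{K_o}$ for all $z\in H$. By Lemmas~\ref{mult} and~\ref{glue},
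$$z+\sum_px_p\ \sim\ \theta_H(z)+\sum_px_p\ \sim\ \theta_H(z)+\sum_p\theta_p(x_p),$$
where the first two sums are taken in $\Omega_R$ and the last one in $\Omega_{R'}$. So the product of $\theta_H$ and the maps $\theta_p$ satisfies the condition of Lemma~\ref{crit}. By Babai's criterion, $H\times Q$ is a $\CI^{(2)}$-group.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If $G\notin\cE_c$, then $G$ is not a $\DCI$-group by~\cite[Theorem~1.1]{KM}. Let $G\in\cE_c$. If $8$ does not divide $|G|$, then $G$ is a $\DCI$-group by Theorem~\ref{main2} with $H=1$. Otherwise $G=C_2^3\times O$, where $O$ is a direct product of cyclic groups of odd prime order. If there are at most two factors, then $G$ is a $\DCI$-group by Proposition~\ref{eight}. If there are at least three, then $O=B_0\times B_1\times B_2$ with all $B_i$ nontrivial. Inversion is an automorphism of order $2$ of each $B_i$, so $G$ is not a $\DCI$-group by Theorem~\ref{main3}.
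\end{proof}

\end{document}
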